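\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\poly}{\mathrm{poly}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\title{A Simple $\Ot(n^{6/5})$ Time $\eps$-Approximation Algorithm\\ for Planar RMS Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An RMS matching of two multisets of $n$ points in the plane is a perfect matching that minimizes the sum of the squared edge lengths. Lahn and Raghvendra (SODA 2021) showed how to find an $\eps$-approximate RMS matching in $O(n^{5/4}\poly\{\log n,1/\eps\})$ time. We give a short, self-contained proof of their theorem, which also lowers the exponent to $6/5$.

We route each matched pair through a grid point near its midpoint. By the parallelogram law, this turns the problem into a flow problem on a sparse network with small quadtree separators. We solve that problem by shortest augmenting paths. The only subroutines are sorting, Dijkstra's algorithm and the Floyd--Warshall algorithm.
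\end{abstract}

\section{Introduction}
Let $A$ and $B$ be multisets of $n$ points each in $\mathbb{R}^2$. The cost of a matching $M$ between them is $w(M)=\sum_{(a,b)\in M}\|a-b\|^2$. A perfect matching $M^*$ of least cost is an \emph{RMS matching}, and a perfect matching $M$ is \emph{$\eps$-approximate} if $w(M)\le(1+\eps)w(M^*)$. The quantity $\sqrt{w(M^*)/n}$ is the $2$-Wasserstein distance between the uniform distributions on $A$ and $B$, a standard way to compare images, shapes and samples. We work on a real RAM with floors, square roots and random numbers. The notation $\Ot(\cdot)$ suppresses factors polynomial in $\log n$ and $1/\eps$.

\paragraph{Previous Results.}
Agarwal and Phillips~\cite{AP} computed an $\eps$-approximate RMS matching in $\Ot(n^{3/2})$ time. For unsquared lengths, Sharathkumar and Agarwal~\cite{SA} achieved $\Ot(n)$ time. For squared lengths, Lahn and Raghvendra~\cite{LR} achieved $\Ot(n^{5/4})$ time, and this is still the bound listed in the recent account of Jacobs and Phillips~\cite{JP}.

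Another line of work replaces the complete bipartite graph by a sparse network and calls a general minimum-cost flow solver~\cite{ABGV,JP,APSZ}. With the solver of Chen et al.~\cite{CKLPPS}, this approach gives $n^{1+o(1)}$ time for fixed $\eps$; the network of Section~\ref{sec:network} would serve. That is asymptotically faster than our bound, but it moves the difficulty into a very long and general algorithm. We use no result of this kind.

\paragraph{Our Results:}
We prove the following, which contains the main theorem of~\cite{LR}.

\begin{theorem}\label{thm:main}
Given multisets $A,B$ of $n$ points each in $\mathbb{R}^2$ and $0<\eps\le1$, a randomized algorithm finds an $\eps$-approximate RMS matching with high probability in $O(n^{6/5}\poly\{\log n,1/\eps\})$ time.
\end{theorem}

\paragraph{Basics of Dual Weights:}
Consider a directed graph with arc lengths $\phi$ and \emph{dual weights} $y$ on its vertices. The \emph{slack} of an arc $(u,v)$ is $\phi(u,v)-y(u)+y(v)$. For a walk $P$ from $u$ to $v$, the dual weights telescope:
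\begin{equation}\label{eq:slack}
\phi(P)=y(u)-y(v)+(\text{total slack of }P).
\end{equation}
So if no slack is negative, Dijkstra's algorithm on the slacks finds shortest paths for $\phi$, even when some lengths are negative~\cite{EK}.

\section{Overview of our Approach}

\paragraph{The Algorithm of Lahn and Raghvendra:}
The algorithm of~\cite{LR} runs the Hungarian method in larger and larger cells of a randomly shifted quadtree. A cell of side $s$ is resolved at a precision of about $\sqrt{s}$, and an edge that leaves it pays a penalty of about $s$. Such penalties go back to Gabow and Tarjan~\cite{GT} and, for separators, to Asathulla et al.~\cite{AKLR}. They keep augmenting paths from crossing many cell boundaries, so distances stored at the cells, as in~\cite{SA}, seldom need to be recomputed. Much of the work in~\cite{LR} goes into compressing a complete bipartite graph. Points are grouped into clusters that depend on the current matching, and dual weights must be kept consistent across all levels of clusters.

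\paragraph{Our Algorithm:}
We start from the parallelogram law. If $m$ is the midpoint of $a$ and $b$, then for every point $z$,
\begin{equation}\label{eq:mid}
2\|a-z\|^2+2\|z-b\|^2=\|a-b\|^2+4\|z-m\|^2.
\end{equation}
Thus routing a pair through $z$ never underestimates its cost, and overestimates it only slightly when $z$ is near $m$. We place a fixed set of such points, called \emph{hubs}, near the quadtree lines, in the spirit of Arora's portals~\cite{Arora}. A cell of side $s$ is then separated from the rest of the network by $\Ot(\sqrt{s})$ hubs.

We compute a flow in this network by shortest augmenting paths, working up the quadtree. A cell with few separating hubs stores the distances between them. The remaining hubs are searched directly. At side length $s$ there are $\Ot(n/s)$ searches and $\Ot(n/s)$ distance updates, and each takes $\Ot(sn^{1/5})$ time.

\paragraph{Comparison with~\cite{LR}:}
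We keep their scaling and parity rounding, their $\sqrt{s}$ precision and growing penalties, their phases, and their idea of searching over precomputed pieces. A related bottom-up Hungarian method appears in~\cite{RSS}. Three things are different here.
\begin{itemize}
\item The hubs do not depend on the matching. We need no subcells, well-separated pairs, local edges or clusters.
\item There is one set of ordinary dual weights, and a weight that we stop storing is never needed again. We need no compressed feasibility conditions and no synchronization.
\item Pieces are chosen by their number of separating hubs, not by their side length. With Lemma~\ref{lem:good}(ii), this gives the better exponent.
\end{itemize}

\paragraph{Organization:}
Section~\ref{sec:network} defines the network and Section~\ref{sec:dual} its feasibility conditions. Section~\ref{sec:alg} gives the algorithm and Section~\ref{sec:ds} implements it. The input transformation and two geometric lemmas are proved in Sections~\ref{sec:transform} and~\ref{sec:proofs}.

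\section{Our Network}\label{sec:network}

\subsection{Initial Input Transformation}
Until Section~\ref{sec:transform} we assume:
\begin{itemize}
\item[(A1)] All points have integer coordinates, and no point of $A$ coincides with a point of $B$.
\item[(A2)] $w(M^*)\le16n/\eps^2$.
\end{itemize}
That section derives Theorem~\ref{thm:main} from the following statement.

\begin{prop}\label{prop:core}
Under (A1) and (A2), there is an algorithm that, with probability at least $1/2$, stops within $\Ot(n^{6/5})$ time and returns a perfect matching of cost at most $(1+144\eps)w(M^*)$.
\end{prop}

We merge equal points into one \emph{site} with a multiplicity. By (A1), each site belongs to only one of $A$ and $B$.

\subsection{Randomly Shifted Quadtree}
Put $\theta=\eps/L$ and $\lambda_i=\theta2^i$, where the integer $L=\Theta(\log(2n/\eps))$ is large enough that $\lambda_L\ge10^4n/\eps^2$. Take the nested grids of side $2^i$, for $0\le i\le L$, and shift them all by one uniformly random vector in $[0,2^L)^2$. With probability one, no site lies on a grid line.

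A \emph{cell of level $i$} is a square of the grid of side $2^i$ that contains a site. Under inclusion, the cells form a forest of quadtrees with $O(nL)$ nodes. A cell of level $0$ contains exactly one site. The \emph{cross} of a cell is the union of the two segments that divide it into quarters.

\subsection{Hubs and Portals}
For each cell $K$ of level $i\ge1$ and each \emph{scale} $\ell\in\{1,2,4,\dots,2^{i+1}\}$, take a separate copy of the lattice $h\mathbb{Z}^2$, where $h=\sqrt{\ell\lambda_i}$. Join a site $p\in K$ to a point $z$ of this copy if
\[
p\text{ is within distance }\ell\text{ of the cross of }K\qquad\text{and}\qquad\|p-z\|\le\ell+h.
\]
The \emph{cost} of this edge is $c(p,z)=c(z,p)=2\|p-z\|^2$. A lattice point $z$ that receives an edge is a \emph{hub}. It is \emph{owned} by $K$, has level $i$ and scale $\ell$, and has \emph{toll}
\[
t(z)=h^2\ge\lambda_i.
\]
Edges are directed from sites of $A$ to hubs, and from hubs to sites of $B$.

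The \emph{inner vertices} of a cell $K$ are its sites and the hubs owned by $K$ or its descendants. The \emph{portals} of $K$ are the hubs that are owned by a proper ancestor of $K$ and are adjacent to a site of $K$. Let $\pi(K)$ be their number. By construction, every neighbor of an inner vertex of $K$ is an inner vertex or a portal of $K$.

The next two lemmas are proved in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:size}
Every site has degree $\Ot(1)$. There is an explicit $\beta=\Ot(1)$, with $\beta\ge1$, such that every cell $K$ of level $i$ has $\pi(K)\le\beta2^{i/2}$.
\end{lemma}

\begin{lemma}\label{lem:good}
With probability at least $1/2$, both of the following hold.
\begin{itemize}
\item[(i)] Each pair $(a,b)\in M^*$ has a common neighbor $z_{ab}$, and these can be chosen so that
\[
C:=\sum_{(a,b)\in M^*}\bigl(c(a,z_{ab})+c(z_{ab},b)+2t(z_{ab})\bigr)\le(1+144\eps)w(M^*).
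\]
\item[(ii)] $\sum_K\pi(K)^3=\Ot(n)$, where the sum is over all cells.
\end{itemize}
\end{lemma}

By Lemma~\ref{lem:size}, the cells, the network and the lists of portals can be built in $\Ot(n)$ time by sorting. Through Section~\ref{sec:ds} we assume that (i) and (ii) hold. Then (A2) gives $C=\Ot(n)$ and $C<\lambda_L$.

\section{Dual Feasibility Conditions}\label{sec:dual}
A \emph{flow} $f$ assigns a non-negative integer to each edge, so that inflow equals outflow at every hub, and no site sends or receives more than its multiplicity. A site that sends or receives less than its multiplicity is \emph{free}. Write $c(f)=\sum_ef(e)c(e)$. Pairing the incoming and outgoing units at each hub splits $f$ into paths $a\to z\to b$. Their endpoints form a matching $M$, and~\eqref{eq:mid} gives $w(M)\le c(f)$.

The \emph{residual graph} $R$ has the sites, the hubs, a source $S$ and a sink $T$ as its vertices. An edge $e=(u,v)$ with hub $z$ contributes
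\begin{itemize}
\item a \emph{forward} arc $(u,v)$ of length $c(e)+t(z)$, which is always present, and
\item a \emph{backward} arc $(v,u)$ of length $-c(e)$, which is present if $f(e)>0$.
\end{itemize}
There are also arcs of length $0$ from $S$ to the free sites of $A$, and from the free sites of $B$ to $T$. To \emph{augment} along a simple path from $S$ to $T$, add $1$ to $f$ for each forward arc and subtract $1$ for each backward arc. This matches one more point of $A$.

We call $(f,y)$ \emph{$i$-feasible} if all sites and hubs have $0\le y\le\lambda_i$, and no arc of $R$ has negative slack when $y(S)=\lambda_i$ and $y(T)=0$. This forces $y=\lambda_i$ at the free sites of $A$ and $y=0$ at the free sites of $B$.

\begin{lemma}\label{lem:dual}
If $(f,y)$ is $i$-feasible and $f$ leaves $k$ points of $A$ unmatched, then $c(f)+k\lambda_i\le C$.
\end{lemma}
\begin{proof}
Let $Y=\sum_{a\in A}y(a)-\sum_{b\in B}y(b)$, counting multiplicities. For $(a,b)\in M^*$, the two forward arcs through $z_{ab}$ give $y(a)-y(b)\le c(a,z_{ab})+c(z_{ab},b)+2t(z_{ab})$. Hence $Y\le C$. For each path $a\to z\to b$ of $f$, the two backward arcs give $y(a)-y(b)\ge c(a,z)+c(z,b)$. The unmatched points contribute $k\lambda_i$ to $Y$. Hence $Y\ge c(f)+k\lambda_i$.
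\end{proof}

\section{Algorithm}\label{sec:alg}
For a cell $K$, let $R_K$ be the subgraph of $R$ induced by $S$, $T$ and the inner vertices of $K$.

Start with $f=0$, with $y=\lambda_0$ at the sites of $A$, and with $y=0$ elsewhere. This is $0$-feasible, because all tolls exceed $\lambda_0$. Then run phases $i=1,\dots,L$. Phase $i$ processes the cells $K$ of level $i$ one at a time. For each, it sets $y(S)=\lambda_{i-1}$ and repeats the following two steps while $y(S)<\lambda_i$ and $K$ contains a free site of $A$.
\begin{itemize}
\item \textsc{Search}: Let $d(v)\in\mathbb{R}\cup\{\infty\}$ be the distance from $S$ to $v$ in $R_K$, and let $\lambda=\min\{d(T),\lambda_i\}$. For every vertex $v$ of $R_K$, set
\[
y(v)\leftarrow\max\{y(v),\ \lambda-d(v)\}.
\]
\item \textsc{Augment}: If $d(T)<\lambda_i$, augment along a shortest path from $S$ to $T$ in $R_K$.
\end{itemize}
After phase $L$, return the matching given by $f$.

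\paragraph{Invariants:}
While phase $i$ processes $K$, the following hold.
\begin{itemize}
\item[(I1)] No arc of $R_K$ has negative slack, and $0=y(T)\le y(v)\le y(S)\le\lambda_i$ for every vertex $v$ of $R_K$.
\item[(I2)] Every directed cycle of $R_K$ has positive length. In particular, shortest walks are simple paths.
\end{itemize}

\begin{lemma}\label{lem:inv}
The algorithm maintains (I1) and (I2), and $(f,y)$ is $i$-feasible at the end of phase $i$.
\end{lemma}
\begin{proof}
We use induction on $i$. Distinct cells of level $i$ have disjoint sets of inner vertices, so they do not affect each other. A hub carries no flow before the phase of its level.

\emph{Start.} Invariant (I1) follows from $(i-1)$-feasibility. A cycle that avoids the hubs owned by $K$ lies within one child of $K$, so it is positive by induction (a cell of level $0$ has no cycles). Any other cycle uses a forward arc of length at least $\lambda_i>\lambda_{i-1}$. That arc has positive slack, so the cycle is positive by~\eqref{eq:slack}.

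\emph{Search.} Both $y$ and $\lambda-d$ satisfy $g(u)\le g(v)+\phi(u,v)$ on every arc $(u,v)$ of $R_K$, and therefore so does their maximum. By~\eqref{eq:slack}, before the update we have $d(v)\ge y(S)-y(v)\ge0$ for all $v$. In particular $d(T)\ge y(S)$, so $\lambda\ge y(S)$. After the update, then, $y(S)=\lambda$, no weight in $R_K$ exceeds $\lambda$, and $y(T)$ is still $0$. This is (I1). No length changes, so (I2) persists.

\emph{Augment.} Here $\lambda=d(T)$. For a vertex $v$ on the shortest path, $\lambda-d(v)$ is the length of the part from $v$ to $T$, which by~\eqref{eq:slack} is at least the old $y(v)$. So the search has set $y=\lambda-d$ along the path, and all arcs of the path have slack $0$. The only arcs that augmentation creates are reversals of forward arcs of the path. The slack of such a reversal equals the toll of its hub, which is positive. Hence (I1) persists, and every new cycle is positive by~\eqref{eq:slack}.

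\emph{End.} When the work on $K$ ends, either $y(S)=\lambda_i$ or no arc of $R_K$ leaves $S$. In both cases (I1) holds with $y(S)=\lambda_i$. An arc of $R$ that lies in no $R_K$ of level $i$ is a forward arc at a hub of higher level. Its length exceeds $\lambda_i$, while all dual weights lie in $[0,\lambda_i]$, so its slack is positive.
\end{proof}

\subsection{Analysis of the algorithm}
An augmenting path \emph{affects} a cell if the cell contains one of its sites.

\begin{lemma}\label{lem:count}
\begin{itemize}
\item[(i)] Phase $i$ performs $\Ot(n/2^i)$ searches.
\item[(ii)] For each $j\ge0$, the paths found after phase $j$ affect $\Ot(n/2^j)$ cells of level $j$ in total, counted with repetition.
\end{itemize}
\end{lemma}
\begin{proof}
Let $k_i$ be the number of unmatched points of $A$ after phase $i$, with $k_0=n$. By Lemma~\ref{lem:dual}, $k_i\le C/\lambda_i=\Ot(n/2^i)$. A search in $K$ either leads to one more matched point, or ends the work on $K$ while $K$ still has an unmatched point of $A$. So phase $i$ performs at most $k_{i-1}$ searches, which proves (i).

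The paths of phase $i$ have total length at most $k_{i-1}\lambda_i\le2C$, so all paths together have length at most $2LC$. The length of a path is the change it makes to $c(f)$, plus the tolls of its forward arcs. The changes add up to the final $c(f)\ge0$. Hence the tolls of all forward arcs used add up to at most $2LC$. Since $f\ge0$, no edge is used backward more often than forward, and each visit to a hub uses two arcs. So the tolls of all hub visits also add up to at most $2LC$.

If two consecutive sites of a path lie in different cells of level $j$, the hub between them has level above $j$, and so has toll above $\lambda_j$. This happens at most $2LC/\lambda_j$ times over all paths. At most $k_j$ paths are found after phase $j$. The count in (ii) is therefore at most $k_j+2LC/\lambda_j=\Ot(n/2^j)$.
\end{proof}

Section~\ref{sec:ds} proves the following.

\begin{lemma}\label{lem:ds}
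With $\Ot(n)$ total setup time, the steps of phase $i$ can be implemented so that \textsc{Search} takes $\Ot(2^in^{1/5})$ time, and \textsc{Augment} takes $\Ot(2^jn^{1/5})$ time for each affected cell of each level $j<i$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
The conclusions of Lemma~\ref{lem:good} hold with probability at least $1/2$. Given them, Lemmas~\ref{lem:count} and~\ref{lem:ds} bound the time for each of the $L+1$ levels by $\Ot(n^{6/5})$. The final pair $(f,y)$ is $L$-feasible and $\lambda_L>C$. By Lemma~\ref{lem:dual}, no point is unmatched, and $w(M)\le c(f)\le C\le(1+144\eps)w(M^*)$.
\end{proof}

\section{Data Structure}\label{sec:ds}

\subsection{Light and heavy cells}
A cell is \emph{light} if it and each of its descendants has at most $\beta n^{1/5}$ portals. Otherwise it is \emph{heavy}. By Lemma~\ref{lem:size}, all cells of side at most $n^{2/5}$ are light.

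\begin{lemma}\label{lem:heavy}
A cell of level $i$ contains $\Ot(2^in^{-1/5})$ heavy cells.
\end{lemma}
\begin{proof}
Heavy cells have side greater than $n^{2/5}$, so the given cell contains $O(4^in^{-4/5})$ of them. By Lemma~\ref{lem:good}(ii), only $\Ot(n^{2/5})$ cells have more than $\beta n^{1/5}$ portals, and each of these makes at most $L+1$ cells heavy. The smaller of the two bounds is at most their geometric mean, which is $\Ot(2^in^{-1/5})$.
\end{proof}

\subsection{Distance tables}
The \emph{terminals} of a cell $K$ are its portals, $S$ and $T$. For each ordered pair $(u,v)$ of terminals, the \emph{table} of $K$ records the least length of a walk from $u$ to $v$ in $R$ whose intermediate vertices are all inner vertices of $K$. It depends only on the arcs at the sites of $K$. We view a table as a directed graph, with one arc for each finite entry. During phase $i$ we keep the tables of all light cells of level less than $i$.

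Tables can be combined as follows. Let $K_1,\dots,K_m$ be disjoint proper descendants of $K$ that cover its sites. Take a walk whose intermediate vertices are inner to $K$ and whose ends are inner to no $K_j$. Cut it at every vertex that is inner to no $K_j$. Every arc has a site as an endpoint, and inner vertices of different $K_j$ are not adjacent. So each part runs between two terminals of a single $K_j$, through inner vertices of that $K_j$. Conversely, each table entry is the length of such a part. Shortest walks of this kind can therefore be computed in the union of the tables of $K_1,\dots,K_m$.

In particular, we get the table of $K$ by running the Floyd--Warshall algorithm on the union of its children's tables, using only the hubs owned by $K$ as pivots. By (I2), there is no negative cycle among the pivots. We record the pivot behind each entry, so that the entry can be unpacked into a walk. The table of a cell of level $0$ is read off from the $\Ot(1)$ arcs at its site.

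The time for one table is cubic in the total number of terminals of the children. A child of a light cell of level $j$ has at most $\beta\min\{2^{j/2},n^{1/5}\}$ portals, so this time is
\begin{equation}\label{eq:fw}
\Ot\bigl(\min\{2^{j/2},n^{1/5}\}^3\bigr)=\Ot(2^jn^{1/5}).
\end{equation}
The table of a light cell of level $j$ is first computed just before phase $j+1$. By Lemma~\ref{lem:good}(ii), these first computations take $\Ot(n)$ time in total.

\subsection{\textsc{Search} Operation}
Let $K$ be the cell of level $i$ being processed. Its \emph{pieces} are its maximal light proper descendants. They are disjoint and cover the sites of $K$. The vertices of $R_K$ that are inner to no piece are $S$, $T$, and the hubs owned by $K$ or by a heavy descendant of $K$. Let $H$ be the union of the pieces' tables, restricted to these vertices. By the cutting argument above, distances from $S$ in $H$ equal those in $R_K$.

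By (I1) and~\eqref{eq:slack}, no arc of $H$ has negative slack. So Dijkstra's algorithm computes $d$ on $H$, using only the dual weights of the vertices of $H$. We update only those weights; the others exist just for the analysis. The weights that we read are correct. Indeed, the weight of a hub changes only during searches in its owner or in an ancestor of its owner. If the owner is $K$ or is heavy, then the hub has been a vertex of $H$ in every such search so far.

Each piece is a child of $K$ or of a heavy cell in $K$. The children of $K$ have $\Ot(2^i)$ table entries in all, by Lemma~\ref{lem:size}. By Lemma~\ref{lem:heavy} there are $\Ot(2^in^{-1/5})$ other pieces, each with $\Ot(n^{2/5})$ entries. Listing the pieces and searching $H$ therefore takes $\Ot(2^in^{1/5})$ time.

\subsection{\textsc{Augment} Operation}
Unpack a shortest path from $S$ to $T$ in $H$ through the recorded pivots. The result is a shortest walk in $R_K$, which is a simple path by (I2). Unpacking it, updating $f$ and listing the affected cells take $\Ot(1)$ time per site of the path. We charge this time to the site's cell of level $0$.

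Every arc that appears or disappears is incident to a site of the path. So it suffices to recompute the tables of the affected light cells of level less than $i$, from the bottom up. Each costs the time in~\eqref{eq:fw}. This completes the proof of Lemma~\ref{lem:ds}.

\section{Transforming Input}\label{sec:transform}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ and $B$ be arbitrary, and fix a constant $\gamma\ge1$. We first estimate $w(M^*)$. Choose a uniformly random unit vector $u$, sort both sets by inner product with $u$, and match them in order. By the rearrangement inequality, this matching $M_0$ minimizes $\sum\langle a-b,u\rangle^2$.

Let $\delta=n^{-\gamma-2}$. For a fixed vector $v$, we have $\Pr[\,|\langle v,u\rangle|<\delta\|v\|\,]\le\delta$. So with probability at least $1-n^{-\gamma}$, all $n^2$ pairs satisfy $|\langle a-b,u\rangle|\ge\delta\|a-b\|$. In that case
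\[
\delta^2w(M_0)\le\sum_{(a,b)\in M_0}\langle a-b,u\rangle^2\le\sum_{(a,b)\in M^*}\langle a-b,u\rangle^2\le w(M^*).
\]
If $w(M_0)=0$, return $M_0$. Otherwise, one of the $O(\log n)$ guesses $W=w(M_0)/2^j$, with $1\le2^j\le\delta^{-2}$, satisfies $w(M^*)\le W<2w(M^*)$.

For each guess, scale the plane so that $W=n/\eps^2$. Move each point of $A$ to the nearest integer point with even first coordinate, and each point of $B$ to the nearest one with odd first coordinate. This gives (A1). Let $w'$ denote cost after the move. Each edge length changes by at most $3$, so the triangle inequality in $\mathbb{R}^n$ gives, for every perfect matching $M$,
\[
\bigl|\sqrt{w'(M)}-\sqrt{w(M)}\bigr|\le3\sqrt{n}=3\eps\sqrt{W}.
\]
For the correct guess, this yields $w'(M^*)\le16W$, which implies (A2). It also shows that a perfect matching with $w'(M)\le(1+144\eps)w'(M^*)$ has $w(M)\le(1+O(\eps))w(M^*)$.

Run the algorithm of Proposition~\ref{prop:core} independently $\lceil\gamma\log_2n\rceil$ times for each guess, and abandon any run that exceeds its time bound. Return the cheapest perfect matching found, under the original costs. With probability at least $1-2n^{-\gamma}$, it costs at most $(1+O(\eps))w(M^*)$. Dividing $\eps$ by a constant at the outset finishes the proof.
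\end{proof}

\section{Quadtree Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:size}}
Every hub lattice has $\ell/h\le\sqrt{2/\theta}$. So a disk of radius $O(\ell+h)$ contains $O(1/\theta)$ of its points. A site is joined to $O(L^2)$ lattices, and hence has degree $O(L^2/\theta)=\Ot(1)$.

Fix a cell $K$ of level $i$ and a scale $\ell$. Let $\pi_\ell(K)$ be the number of its portals of scale $\ell$. Let $n_\ell(K)$ be the number of its sites within distance $\ell$ of its boundary. The cross of a proper ancestor avoids the interior of $K$. So only these $n_\ell(K)$ sites of $K$ can be adjacent to a portal of scale $\ell$, and
\begin{equation}\label{eq:p1}
\pi_\ell(K)=\Ot(n_\ell(K)).
\end{equation}
For the same reason, the portals of scale $\ell$ owned by one ancestor lie within distance $2\ell+h$ of the boundary of $K$, where $h\ge\sqrt{\theta\ell2^i}$ is their spacing. That region is covered by $O(1+2^i/h)$ disks of radius $2\ell+2h$, each containing $O(1/\theta)$ lattice points. Summing over at most $L$ ancestors gives
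\begin{equation}\label{eq:p2}
\pi_\ell(K)=\Ot\bigl(1+\sqrt{2^i/\ell}\bigr).
\end{equation}
Summing over the $L+2$ scales gives $\pi(K)\le\beta2^{i/2}$, with $\beta=O(L^2\theta^{-3/2})$. \qed

\subsection{Proof of Lemma~\ref{lem:good}}
(i) Let $(a,b)\in M^*$ and $r=\|a-b\|\ge1$. The grid of side $2^i$ separates $a$ from $b$ with probability at most $\sqrt2\,r/2^i$. Since $r\le r^2$, the probability that the grid of side $2^L$ separates some pair of $M^*$ is at most $\sqrt2\,w(M^*)/2^L<1/6$.

Suppose $a$ and $b$ lie in a common cell. Let $K$ be the smallest such cell, and let $i\ge1$ be its level. Let $\ell$ be the power of two with $r\le\ell<2r$; then $1\le\ell\le2^{i+1}$. The segment $ab$ meets the cross of $K$, so both of its ends are within distance $\ell$ of the cross. In the lattice for $K$ and $\ell$, let $z=z_{ab}$ be a point nearest to the midpoint $m$ of $ab$. Then $\|z-m\|^2\le h^2/2$, so $z$ is adjacent to both $a$ and $b$. By~\eqref{eq:mid},
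\[
c(a,z)+c(z,b)+2t(z)\le r^2+4h^2\le r^2+8r\lambda_i.
\]
The level of $K$ can be $i$ only if the grid of side $2^{i-1}$ separates $a$ from $b$, which has probability at most $3r/2^i$. Count the excess $8r\lambda_i$ as zero when there is no common cell. Its expectation is then at most
\[
\sum_{i=1}^L\frac{3r}{2^i}\cdot8r\theta2^i=24\eps r^2.
\]
By Markov's inequality, the total excess over $M^*$ exceeds $144\eps\,w(M^*)$ with probability at most $1/6$.

(ii) Multiplying~\eqref{eq:p1} by the square of~\eqref{eq:p2} gives, for a cell $K$ of level $i$,
\[
\pi_\ell(K)^3=\Ot\bigl((1+2^i/\ell)\,n_\ell(K)\bigr).
\]
A site is within distance $\ell$ of the boundary of its cell of level $i$ with probability at most $\min\{1,4\ell/2^i\}$. So the sum of $\pi_\ell(K)^3$ over the cells of level $i$ has expectation $\Ot(n)$. There are $O(L)$ levels and scales, and $\pi(K)^3\le(L+2)^2\sum_\ell\pi_\ell(K)^3$. Hence $\sum_K\pi(K)^3$ has expectation $\Ot(n)$, and it exceeds six times its expectation with probability at most $1/6$.

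The three failure probabilities add up to at most $1/2$. \qed

\begin{thebibliography}{99}
\small
\bibitem{AP} P.~K. Agarwal and J.~M. Phillips. On bipartite matching under the RMS distance. \emph{CCCG}, 2006.
\bibitem{APSZ} A.~Andoni, M.~Paez, K.~Singal and T.~Zhang. Fast geometric spanners via approximate nearest neighbor search. arXiv:2609.26934, 2026.
\bibitem{Arora} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM}, 45(5), 1998.
\bibitem{AKLR} M.~K. Asathulla, S.~Khanna, N.~Lahn and S.~Raghvendra. A faster algorithm for minimum-cost bipartite perfect matching in planar graphs. \emph{ACM Trans. Algorithms}, 16(1), 2020.
\bibitem{ABGV} G.~Auricchio, F.~Bassetti, S.~Gualandi and M.~Veneroni. Computing Kantorovich--Wasserstein distances on $d$-dimensional histograms using $(d+1)$-partite graphs. \emph{NeurIPS}, 2018.
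\bibitem{CKLPPS} L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg and S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. \emph{FOCS}, 2022.
\bibitem{EK} J.~Edmonds and R.~M. Karp. Theoretical improvements in algorithmic efficiency for network flow problems. \emph{J. ACM}, 19(2), 1972.
\bibitem{GT} H.~N. Gabow and R.~E. Tarjan. Faster scaling algorithms for network problems. \emph{SIAM J. Comput.}, 18(5), 1989.
\bibitem{JP} P.~M. Jacobs and J.~M. Phillips. Optimizing computational-statistical runtime for Wasserstein distance estimation. arXiv:2605.20122, 2026.
\bibitem{LR} N.~Lahn and S.~Raghvendra. An $\tilde{O}(n^{5/4})$ time $\eps$-approximation algorithm for RMS matching in a plane. \emph{SODA}, 2021. arXiv:2007.07720.
\bibitem{RSS} S.~Raghvendra, P.~Shirzadian and R.~Sowle. Geometric bipartite matching based exact algorithms for server problems. arXiv:2504.06079, 2025.
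\bibitem{SA} R.~Sharathkumar and P.~K. Agarwal. A near-linear time $\eps$-approximation algorithm for geometric bipartite matching. \emph{STOC}, 2012.
\end{thebibliography}

\end{document}
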